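\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{rtheorem}{Main Theorem}

\newcommand{\PG}{\mathrm{PG}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}

\title{Recognising pseudo-conics from few elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A {\em pseudo-oval} of order $Q=q^n$ is a set of $Q+1$ subspaces of dimension $n-1$ in $\PG(3n-1,q)$, any three of which span the space. For $q$ odd, the only known examples are the {\em pseudo-conics}, which come from conics of $\PG(2,Q)$.

We first prove an incidence theorem for all pseudo-ovals of odd order: the number of internal diagonal points of an inscribed plane quadrangle is congruent to $(Q-1)/2$ modulo $2$. From it we derive an eigenvalue gap that separates the pseudo-conics from all other pseudo-ovals.

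The main theorem shows that a vanishing proportion of a pseudo-oval decides whether it is a pseudo-conic. If $Q\geq25$ and the perspectivities between more than $\sqrt Q+6$ elements generate an intransitive group, then the pseudo-oval is a pseudo-conic. A pseudo-oval sharing about $Q^{3/4}$ elements and $Q^{3/4}$ tangent spaces with a pseudo-conic is equal to it.
\end{abstract}

\section{Introduction}

In this paper $q$ is an odd prime power, $Q=q^n$, and $V$ is the vector space underlying $\PG(3n-1,q)$. We identify projective subspaces with subspaces of $V$. A {\em pseudo-arc} is a set of $(n-1)$-spaces of $\PG(3n-1,q)$, any three of which span the whole space. It has at most $Q+1$ elements, and in the case of equality it is a {\em pseudo-oval} of {\em order} $Q$. Each element of a pseudo-oval lies in a unique $(2n-1)$-space skew to all other elements, its {\em tangent space} (see \cite{Thas} and \cite[Section 8.7]{PT}). Viewing the points of a conic of $\PG(2,Q)$ as subspaces over $\F_q$ gives a {\em pseudo-conic}.

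Whether every pseudo-oval of odd order is a pseudo-conic is a long-standing question \cite[Open problem 3]{HT}. The characterisations in \cite{CTW} and \cite{PV} assume that the projection from one element is Desarguesian, a condition on all, or almost all, of the $Q+1$ elements. We show that a condition on roughly $\sqrt Q$ elements suffices, and this condition does not involve a field.

Let $\cA$ be a set of elements and $\cB$ a set of tangent spaces of a pseudo-oval. If $X,X'\in\cA$, and $T\in\cB$ contains neither of them, then the {\em perspectivity} with centre $T$ maps $v\in X$ to the unique $v'\in X'$ with $v-v'\in T$. The compositions of such maps that start and end at $X$ form a subgroup $\Pi(\cA,\cB)$ of $\mathrm{GL}(X)$. If $|\cB|\geq3$, then any two members of $\cA$ are related by a perspectivity, so the choice of $X$ does not matter.

\begin{rtheorem}
Let $\cO$ be a pseudo-oval in $\PG(3n-1,q)$, $q$ odd, $Q=q^n\geq25$. Let $\cA$ be a set of $a$ elements and $\cB$ a set of $b$ tangent spaces of $\cO$, where
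$$(a-1)(b-1)>Q^{3/2}+5Q.$$
Then the following statements are equivalent.
\begin{itemize}
\item[(1)] $\cO$ is a pseudo-conic.
\item[(2)] Some pseudo-conic has all members of $\cA$ as elements and all members of $\cB$ as tangent spaces.
\item[(3)] $\Pi(\cA,\cB)$ is not transitive on the non-zero vectors of an element of $\cA$.
\end{itemize}
\end{rtheorem}

The bound holds if $b=Q+1$ and $a>\sqrt Q+6$, and also if $a,b\geq Q^{3/4}+3Q^{1/4}+1$. So a new pseudo-oval cannot be made by altering a pseudo-conic, unless all but $O(Q^{3/4})$ of the elements or all but $O(Q^{3/4})$ of the tangent spaces are changed. Moreover, in a new pseudo-oval every one of the groups $\Pi(\cA,\cB)$ in the theorem would be a transitive linear group. We do not settle whether such a pseudo-oval exists, and our theorem does not replace those of \cite{CTW,PV}, whose hypotheses are different.

Section 2 recalls earlier work. In Section 3 we count configurations of vectors on a pseudo-oval, and in Section 4 we use these counts to prove the theorem on inscribed quadrangles. Section 5 turns that theorem into an eigenvalue gap, and Section 6 identifies the pseudo-ovals above the gap. The main theorem is proved in Section 7. The classification of finite simple groups is used once, in Lemma \ref{reflection}.

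\section{Pseudo-ovals and related objects}

For $n=1$ the question above was answered by Segre.

\begin{theorem}{\rm\cite{Segre}}\label{segre}
If $q$ is odd, then the ovals of $\PG(2,q)$ are the irreducible conics.
\end{theorem}

Pseudo-ovals are equivalent to translation generalised quadrangles of order $(Q,Q)$ \cite[8.7.1]{PT} and to finite elation Laguerre planes \cite{Steinke}. Pseudo-conics correspond to the classical quadrangle $\mathrm{Q}(4,Q)$ and to the Miquelian Laguerre plane. Casse, Thas and Wild obtained the following extension of Theorem \ref{segre}.

\begin{theorem}{\rm\cite{CTW}}
A pseudo-oval of odd order is a pseudo-conic if its projection from some element lies in a Desarguesian spread.
\end{theorem}

Penttila and Van de Voorde, whose paper is our starting point, carried this over to pseudo-arcs.

\begin{theorem}{\rm\cite{PV}}
Suppose that a pseudo-arc in $\PG(3n-1,q)$, $q$ odd, has more elements than the second largest complete arc of $\PG(2,q^n)$, and that its projection from some element lies in a Desarguesian spread. Then it is contained in a pseudo-conic.
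\end{theorem}

Pseudo-ovals with an insoluble transitive collineation group were classified in \cite{BP}, and results for small orders are collected in \cite{MPS}. The maps in $\Pi(\cA,\cB)$ are projectivities of the associated quadrangle. Characterisations of quadrangles by their full groups of projectivities can be found in \cite{BTV}. The point of the main theorem is that only a small set of generators has to be examined.

We borrow three techniques. The parity count in Lemma \ref{parity} is the idea by which Bagchi, Brouwer and Wilbrink \cite{BBW} showed that one antiregular point in a quadrangle of odd order forces all points to be antiregular. Reducing a sum of signs modulo $4$, as in Theorem \ref{quadrangle}, is familiar from the work of Delsarte, Goethals and Seidel on conference matrices \cite{DGS}. The passage from local to global eigenvalues in Theorem \ref{gap} is a signed version of Garland's method \cite{Garland}, in the form given by Oppenheim \cite{Oppenheim}. We prove everything that we need from these techniques.

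\section{External and internal points}

We use the following notation from now on. Let $\cO=\{X_i\mid i\in I\}$ be a pseudo-oval of order $Q$, and let $T_i$ be the tangent space at $X_i$. Let $\cC_0$ be the union of the $X_i$, and put $\cC=\cC_0\setminus\{0\}$. Vectors of $\cC$ are {\em separated} if no two of them lie in the same element. For $x\in V$, let $t(x)$ be the number of tangent spaces containing $x$, and put
$$\chi(x)=t(x)-1,\qquad e=(-1)^{(Q-1)/2}.$$
Thus $\chi$ vanishes on $\cC$, and $\chi(-x)=\chi(x)$. The sum of two separated vectors is not in $\cC_0$. For $i\neq k$ we have $V=X_i\oplus T_k$, so every coset of $T_k$ other than $T_k$ contains exactly $Q$ vectors of $\cC$, one from each $X_i$ with $i\neq k$.

The first lemma is well known.

\begin{lemma}\label{basic}
\begin{itemize}
\item[(1)] If $x\notin\cC_0$, then $t(x)\in\{0,2\}$, and there are exactly $Q+1-t(x)$ vectors $v\in\cC$ with $x-v\in\cC$.
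\item[(2)] If $v\in\cC\setminus X_k$, then $\sum_{w\in X_k\setminus\{0\}}\chi(v+w)=0$.
\end{itemize}
\end{lemma}
\begin{proof}
By counting, $T_i/X_i$ and the spaces $(X_i+X_k)/X_i$, $k\neq i$, partition the non-zero vectors of $V/X_i$. So for $x\notin\cC_0$, either $x\in T_i$, or $x\in X_i+X_k$ for exactly one $k$. This gives the count in (1). It also pairs off the indices $i$ with $x\notin T_i$, so $t(x)$ is even. Summing over all $x\notin\cC_0$, we find that $\sum t(x)$ and $\sum t(x)(t(x)-1)$ are both equal to $(Q+1)Q(Q-1)$. Hence $\sum t(x)(t(x)-2)=0$, and (1) follows.

The coset $v+X_k$ misses $T_k$ and meets each of the other $Q$ tangent spaces once. So $\chi$ has sum zero on this coset, and $\chi(v)=0$.
\end{proof}

A point $\langle x\rangle$ is {\em external} if $\chi(x)=1$ and {\em internal} if $\chi(x)=-1$. By Lemma \ref{basic}, three tangent spaces meet trivially. So the annihilators $T_i^\perp$ form a pseudo-oval $\cO^*$ in the dual space $V^*$, with tangent spaces $X_i^\perp$, and $\cO^{**}=\cO$. We write $\chi^*$ for the function $\chi$ of $\cO^*$. If $\psi$ is a non-trivial additive character of $\F_q$, then summing over each $X_i$ gives
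\begin{equation}\label{fourier}
\sum_{x\in\cC_0}\psi(\xi(x))=Q\,\chi^*(\xi)\qquad\text{for all }\xi\in V^*.
\end{equation}

\begin{lemma}\label{parity}
Let $c,d\in V$ with $c,d,c-d\notin\cC_0$. The number of $x$ with $x,x+c,x+d\in\cC$ has the same parity as the number of tangent spaces containing both $c$ and $d$.
\end{lemma}
\begin{proof}
The number $t(x)$ is odd exactly when $x\in\cC$. So the first number is congruent modulo $2$ to
$$\sum_{x\in V}t(x)t(x+c)t(x+d)=\sum_{i,j,k\in I}|T_i\cap(T_j-c)\cap(T_k-d)|.$$
The triples of distinct indices contribute $(Q+1)Q(Q-1)$, which is even. Those with exactly two equal indices contribute $Q^2(t(c)+t(d)+t(c-d))$, which is even as well. A triple $(i,i,i)$ contributes $Q^2$ if $c,d\in T_i$, and $0$ otherwise.
\end{proof}

For the next lemma, fix $j\in I$ and put $T=T_j$ and $Z=X_j$. For $c,d\in T$, let $N(c,d)$ be the number of $x$ with $x,x+c,x+d\in\cC_0$, and let $\omega(c,d)$ be the number of $i\neq j$ with $c,d\in T_i$.

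\begin{lemma}\label{design}
If $c,d\in T$ and $c,d,c-d\notin Z$, then $N(c,d)=1-\omega(c,d)$.
\end{lemma}
\begin{proof}
For these pairs, $\omega(c,d)\in\{0,1\}$, and $N(c,d)\equiv1+\omega(c,d)\pmod2$ by Lemma \ref{parity}. Hence $N(c,d)\geq1-\omega(c,d)$. It suffices to show that both sides have the same sum over all these pairs.

The sum of the $N(c,d)$ is the number of ordered triples of distinct vectors of $\cC$ in a common coset of $T$ other than $T$. This is $(Q-1)\cdot Q(Q-1)(Q-2)$. There are $(Q^2-Q)(Q^2-2Q)$ pairs $(c,d)$, and each of the $Q$ spaces $T\cap T_i$ contains $(Q-1)(Q-2)$ of them. So the sum of $1-\omega(c,d)$ is also $Q(Q-1)^2(Q-2)$.
\end{proof}

\section{Quadrangles inscribed in a pseudo-oval}

An {\em inscribed quadrangle} consists of four coplanar points on four different elements of $\cO$. Any three of these points are independent, so they can be written as $\langle v_1\rangle,\ldots,\langle v_4\rangle$ with $v_1+v_2+v_3+v_4=0$. The diagonal points are then $\langle v_1+v_2\rangle$, $\langle v_1+v_3\rangle$ and $\langle v_2+v_3\rangle$.

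\begin{theorem}\label{quadrangle}
In any pseudo-oval of odd order $Q$, the number of internal diagonal points of an inscribed quadrangle is congruent to $(Q-1)/2$ modulo $2$. That is, if $u,v,w$ are separated and $u+v+w\in\cC$, then
$$\chi(u+v)\chi(u+w)\chi(v+w)=e.$$
\end{theorem}
\begin{proof}
Since $\cO^{**}=\cO$, it is enough to prove the statement for $\cO^*$. Let $\xi_1,\ldots,\xi_4$ be non-zero vectors in four different elements of $\cO^*$, with sum zero. Say $\xi_4\in T_j^\perp$, and put $T=T_j$ and $Z=X_j$. None of $\xi_1,\xi_2,\xi_3$ vanishes on $Z$. For $i=1,2,3$, define
$$f_i(\theta)=\chi^*(\xi_i+\theta),\qquad\theta\in T^\perp.$$
We have to show that $f_1(\xi_4)f_2(\xi_4)f_3(\xi_4)=e$. We first claim that
\begin{equation}\label{triple}
\sum_{\theta_1+\theta_2+\theta_3=\xi_4}f_1(\theta_1)f_2(\theta_2)f_3(\theta_3)=Q,
\end{equation}
where the $\theta_i$ run over $T^\perp$.

Substitute (\ref{fourier}) for each factor, with summation variables $x_1,x_2,x_3\in\cC_0$, and put $c=x_1-x_3$ and $d=x_2-x_3$. The sum over $\theta_1,\theta_2$ vanishes unless $c,d\in T$. As $\xi_3+\xi_4=-\xi_1-\xi_2$, the left-hand side of (\ref{triple}) equals
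$$\frac1Q\sum_{c,d\in T}N(c,d)\,\phi(c,d),\qquad\text{where }\phi(c,d)=\psi(\xi_1(c)+\xi_2(d)).$$
The character $\phi$ is non-trivial on each of the groups $Z\times\{0\}$, $\{0\}\times Z$ and $\{(z,z)\mid z\in Z\}$. For the last one, note that $\xi_1+\xi_2=-\xi_3$ on $Z$. It is also non-trivial on $(T\cap T_i)\times(T\cap T_i)$ for every $i\neq j$. Otherwise $\xi_1$ and $\xi_2$ would both lie in $T^\perp+T_i^\perp$, and hence both in $T_i^\perp$. It follows that $\sum\phi=\sum\omega\phi=0$, so we may replace $N$ by $E=N+\omega-1$.

By Lemma \ref{design}, $E(c,d)=0$ unless one of $c,d,c-d$ lies in $Z$. Suppose that $c\in Z$ and $d\notin Z$. If $c=0$, then $N(c,d)=Q-1$ and $\omega(c,d)=1$ by Lemma \ref{basic}. If $c\neq0$, then $x,x+c\in\cC_0$ forces $x\in Z$, so $N(c,d)=\omega(c,d)=0$. Thus on these pairs $E$ depends only on $c$, and summing over the cosets of $\{0\}\times Z$ shows that they contribute zero. We have $E(c,d)=E(d,c)=E(c-d,-d)$. So the pairs with $d\in Z$, $c\notin Z$ and the pairs with $c-d\in Z$, $d\notin Z$ also contribute zero, by summing over the cosets of the other two groups.

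Finally, on $Z\times Z$ we have $E=Q-1$, except that $E(0,0)=Q^2+Q-1$. These pairs contribute $Q^2$, which proves (\ref{triple}).

Now $f_i(0)=0$, and all other values of $f_i$ are $\pm1$. So the sum (\ref{triple}) has $Q^2-3Q+3$ non-zero terms, of which
$$\tfrac12\left(Q^2-3Q+3-Q\right)=\tfrac12(Q-1)(Q-3)$$
are equal to $-1$. This number is even, so the product of the non-zero terms is $1$. In this product, the factor $f_i(\theta)$ occurs $Q-2$ times if $\theta\neq0,\xi_4$, and $Q-1$ times if $\theta=\xi_4$. By Lemma \ref{basic}(2), $f_i$ takes the value $-1$ exactly $(Q-1)/2$ times, so $\prod_{\theta\neq0}f_i(\theta)=e$. Hence
$$1=\prod_{i=1}^3\ \prod_{\theta\neq0,\xi_4}f_i(\theta)=\prod_{i=1}^3e\,f_i(\xi_4),$$
as required.
\end{proof}

\section{An eigenvalue gap}

In this section $Q\geq25$. Let $K$ be the symmetric matrix indexed by $\cC$ with
$$K(v,w)=\begin{cases}e\,\chi(v+w)&\text{if $v$ and $w$ are separated,}\\0&\text{otherwise.}\end{cases}$$
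A {\em sign function} for $\cO$ is a map $\eps:\cC\to\{1,-1\}$ such that $K(v,w)=\eps(v)\eps(w)$ for all separated $v,w$.

Call an ordered triple $(u,v,w)$ of separated vectors a {\em triangle} if $u+v+w\in\cC$. By Theorem \ref{quadrangle}, every triangle satisfies
\begin{equation}\label{cocycle}
K(u,v)K(u,w)=K(v,w).
\end{equation}
Let $u,v$ be separated. By Lemma \ref{basic}(1), there are $Q+1-t(u+v)$ vectors $w\in\cC$ with $u+v+w\in\cC$. All of them give triangles, except $w=-u$ and $w=-v$. So the number of triangles $(u,v,w)$ is
$$m(u,v)=Q-2-\chi(u+v).$$
Let $\cC_u$ be the set of the $Q(Q-1)$ vectors separated from $u$. By Lemma \ref{basic}(2),
$$\sum_{v\in\cC_u}m(u,v)=D,\qquad\text{where }D=Q(Q-1)(Q-2).$$
Let $L_u$ be the adjacency matrix of the graph on $\cC_u$ in which $v$ and $w$ are adjacent if $(u,v,w)$ is a triangle. The vertex $v$ has degree $m(u,v)\geq Q-3$.

\begin{lemma}\label{link}
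Put $\mu=(\sqrt Q+1)/(Q-3)$. Let $u\in\cC$, let $g$ be a real function on $\cC_u$, and put $s=\sum_vm(u,v)g(v)$. Then
$$\Big|\langle g,L_ug\rangle-\frac{s^2}{D}\Big|\leq\mu\Big(\sum_vm(u,v)g(v)^2-\frac{s^2}{D}\Big).$$
\end{lemma}
\begin{proof}
Say $u\in X_j$. Define $(0,1)$-matrices $W$ and $P$, indexed by $\cC_u\times\cC_u$ and $\cC_u\times I$, by
$$W(v,w)=1\iff u+v+w\in\cC,\qquad P(v,i)=1\iff u+v\in T_i.$$
If $v,w\in\cC_u$ are not separated, then $W(v,w)=1$ exactly when $w=-v$. So $W=L_u+R$, where $R$ is the permutation matrix of $v\mapsto-v$. Row $v$ of $W$ has sum $Q-1-\chi(u+v)=Q-t(u+v)$, and hence every diagonal entry of $G=W^2+PP^{\mathsf T}$ is $Q$.

Let $v,v'\in\cC_u$ be separated, and apply Lemma \ref{parity} to $c=u+v$ and $d=u+v'$. The vectors $x$ counted there are $x=-u$, which is the only one in $X_j$, and $W^2(v,v')$ vectors of $\cC_u$. It follows that $G(v,v')$ is odd, so $G(v,v')\geq1$.

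We now add up the off-diagonal entries of $G$. By Lemma \ref{basic}(2), those of $W^2$ have sum
$$\sum_{w\in\cC_u}(Q-1-\chi(u+w))(Q-2-\chi(u+w))=Q(Q-1)(Q^2-3Q+3).$$
Column $j$ of $P$ is zero and every other column has sum $Q-1$, so the off-diagonal entries of $PP^{\mathsf T}$ have sum $Q(Q-1)(Q-2)$. The total is $Q(Q-1)^3$, which is precisely the number of ordered separated pairs in $\cC_u$. Hence $G(v,v')=1$ for separated pairs, and all other off-diagonal entries are zero. In other words,
$$W^2=Q\,\mathrm{Id}+J-J_0-PP^{\mathsf T},$$
where $J$ is the all-one matrix and $J_0$ is block diagonal with an all-one block for each element other than $X_j$.

The matrices $J_0$ and $PP^{\mathsf T}$ are positive semidefinite. So if $h$ has sum zero, then $\|Wh\|\leq\sqrt Q\,\|h\|$, and therefore $\|L_uh\|\leq(\sqrt Q+1)\|h\|$. Let $\Delta$ be the diagonal matrix of degrees. The symmetric matrix $\Delta^{-1/2}L_u\Delta^{-1/2}$ then has norm at most $\mu$ on a hyperplane, so at most one of its eigenvalues, counted with multiplicity, exceeds $\mu$ in absolute value. Since $\mu<1$, this is the eigenvalue $1$, with unit eigenvector $D^{-1/2}\Delta^{1/2}\mathbf{1}$. The inequality follows by decomposing $\Delta^{1/2}g$ along this vector and its orthogonal complement.
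\end{proof}

\begin{theorem}\label{gap}
Let $Q\geq25$. Either $\cO$ has a sign function, or every eigenvalue $\lambda$ of $K$ satisfies $|\lambda|\leq Q^{3/2}+4Q$.
\end{theorem}
\begin{proof}
Let $Kf=\lambda f$ with $\lambda\neq0$ and $\|f\|=1$, and put $\theta=\lambda/(Q(Q-1))$. Each row of $K$ has $Q(Q-1)$ non-zero entries, so $|\theta|\leq1$.

Suppose first that $\theta=1$. If $|f(v)|$ is maximal, then the equation $(Kf)(v)=Q(Q-1)f(v)$ forces $K(v,w)f(w)=f(v)$ for all $w\in\cC_v$. Hence $|f|$ is constant, and the sign of $f$ is a sign function.

Now suppose that $\theta<1$. By Lemma \ref{basic}(2), $K$ annihilates the characteristic function of each $X_i\setminus\{0\}$, so $f$ has sum zero on each of these sets. For separated $u,v$ we have $m(u,v)K(u,v)=(Q-2)K(u,v)-e$. Therefore
\begin{equation}\label{weighted}
\sum_{v\in\cC_u}m(u,v)K(u,v)f(v)=(Q-2)\lambda f(u)=D\theta f(u).
\end{equation}
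For each $u\in\cC$, apply Lemma \ref{link} to $g_u(v)=K(u,v)f(v)$. By (\ref{weighted}), the corresponding value of $s$ is $s_u=D\theta f(u)$. Thus
$$\sum_u\frac{s_u^2}{D}=D\theta^2\qquad\text{and}\qquad\sum_u\sum_vm(u,v)g_u(v)^2=D.$$
By (\ref{cocycle}) and (\ref{weighted}),
$$\sum_u\langle g_u,L_ug_u\rangle=\sum_{\text{triangles }(u,v,w)}K(v,w)f(v)f(w)=D\theta.$$
Adding the inequalities of Lemma \ref{link} gives $|\theta-\theta^2|\leq\mu(1-\theta^2)$. We divide by $1-\theta$ and obtain $|\theta|\leq\mu(1+|\theta|)$. Hence
$$|\lambda|\leq Q(Q-1)\frac{\mu}{1-\mu}=Q\,\frac{(Q-1)(\sqrt Q+1)}{Q-\sqrt Q-4}\leq Q(\sqrt Q+4).$$
The last inequality is equivalent to $(2\sqrt Q+3)(\sqrt Q-5)\geq0$.
\end{proof}

\section{Pseudo-ovals with a sign function}

A pseudo-conic has a sign function. Its vectors are $y(1,s,s^2)$ and $y(0,0,1)$, with $y\in\F_Q^*$ and $s\in\F_Q$. If $\eta$ is the quadratic character of $\F_Q$, then $\chi(x_0,x_1,x_2)=\eta(x_1^2-x_0x_2)$ for every non-zero vector, and it follows that $\eta(y)$ is a sign function. In this section we prove the converse for $Q\geq25$. By Theorem \ref{segre} we may assume that $n\geq2$.

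\begin{lemma}\label{sign}
A sign function $\eps$ satisfies $\eps(-v)=e\,\eps(v)$, and $\chi(v-w)=\eps(v)\eps(w)$ for separated $v,w$. It is constant on the vectors of $\cC$ in any coset of $T_i$ other than $T_i$, and it takes each sign $(Q-1)/2$ times on every element.
\end{lemma}
\begin{proof}
If $v\neq w$ are vectors of $\cC$ in such a coset, then $1=\chi(v-w)=e\,\eps(v)\eps(-w)$. The coset contains at least three vectors of $\cC$, so $\eps$ is constant on them, and then $\eps(-w)=e\,\eps(w)$. Every $w\in\cC$ lies in such a coset, and the formula for $\chi(v-w)$ follows. The last statement follows from Lemma \ref{basic}(2).
\end{proof}

Choose two indices and call them $0$ and $\infty$. Put $Y=X_0$, $Z=X_\infty$ and $M=T_0\cap T_\infty$. Then $V=Y\oplus M\oplus Z$, $T_0=Y\oplus M$ and $T_\infty=M\oplus Z$. For $i\neq\infty$ we can write
$$X_i=\{(y,A_iy,G_iy)\mid y\in Y\},\qquad T_i\cap T_\infty=\{(0,d,C_id)\mid d\in M\},$$
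with linear maps $A_i:Y\to M$, $G_i:Y\to Z$ and $C_i:M\to Z$. These maps are zero for $i=0$. For $i\neq0$ they are bijective, because $X_i$ is skew to $Y+Z$ and to $T_0$, and $T_i$ is skew to $M$. For fixed $y\neq0$, the $Q$ vectors $A_iy$ are distinct, since any two elements $X_i$ span $V$ together with $Z$. We fix a third index and call it $1$.

\begin{lemma}\label{reflection}
If $\cO$ has a sign function, then $\cC$ is invariant under the map $(y,m,z)\mapsto(y,-m,z)$.
\end{lemma}
\begin{proof}
Let $\eps$ be a sign function. By Lemma \ref{sign}, a vector $v=(y,m,z)$ of $\cC\setminus(Y\cup Z)$ satisfies $\eps(v)=\eps(y)=\eps(z)$. In particular, $G_i$ preserves $\eps$ for $i\neq0,\infty$.

On ordered pairs of distinct members of $Y\cup\{\infty\}$, define
$$\kappa(y,y')=\eps(y-y'),\qquad\kappa(\infty,y)=1,\qquad\kappa(y,\infty)=e,$$
and put $\tau(x,x',x'')=\kappa(x,x')\kappa(x',x'')\kappa(x'',x)$. Define $\kappa$ and $\tau$ on $Z\cup\{\infty\}$ in the same way. Let $H$ be the group of permutations of $Y\cup\{\infty\}$ that preserve $\tau$. It contains the group $U$ of translations of $Y$ and the maps $G_1^{-1}G_i$, $i\neq0,\infty$, all of which fix $\infty$.

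Fix $m\in M\setminus\{0\}$. There are $Q-1$ vectors $(y,m,z)$ in $\cC$, and they are separated. No two of them have the same $y$ or the same $z$, since their difference is not in $\cC_0$. So we obtain a bijection $h_m:Y\cup\{\infty\}\to Z\cup\{\infty\}$ by putting $h_m(y)=-z$, $h_m(0)=\infty$ and $h_m(\infty)=0$. Take two such vectors $v=(y,m,z)$ and $v'=(y',m,z')$. Applying Lemma \ref{sign} to both sides of $v-v'=(y-y')-(z'-z)$ gives
$$\eps(y)\eps(y')=\chi(v-v')=\eps(y-y')\,\eps(z'-z).$$
Put $\delta(y)=\eps(y)$ for $y\in Y\setminus\{0\}$, $\delta(0)=e$ and $\delta(\infty)=1$. Then
$$\kappa(h_m(x),h_m(x'))=\delta(x)\delta(x')\kappa(x,x')$$
for all $x\neq x'$. This is the previous equation if $x,x'\notin\{0,\infty\}$, and the other cases follow from $\eps(z)=\eps(y)$ and $\eps(-y)=e\,\eps(y)$. Hence $G_1^{-1}h_m\in H$, and $H$ is $2$-transitive.

Since $\tau(\infty,0,y)=\eps(y)$, the stabiliser $H_{\infty,0}$ preserves $\eps$. For fixed $y\neq0$, no three of the vectors $G_iy$ are equal. Otherwise there would be vectors $x,x+c,x+d\in\cC$ with $c,d$ distinct and non-zero in $M$, contradicting Lemma \ref{design} for $T=T_\infty$. So the $Q-1$ vectors $G_1^{-1}G_iy$, $i\neq0,\infty$, cover all $(Q-1)/2$ vectors with the same sign as $y$. We conclude that $H_{\infty,0}$ has exactly two orbits on the remaining points, both of length $(Q-1)/2$.

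We compare this with the list of finite $2$-transitive groups (see \cite{Cameron} and \cite[Section 7.7]{DM}). Write $Q=p^h$ with $p$ prime, so $h\geq2$. The degree $Q+1$ is even and at least $26$.
\begin{itemize}
\item The group $H$ is not affine, because $p^h+1$ is not a power of $2$. Indeed, it is $2$ modulo $4$ if $h$ is even, and it has the odd factor $(p^h+1)/(p+1)$ if $h$ is odd.
\item The alternating and symmetric groups are $3$-transitive, and the Suzuki groups have odd degree.
\item The groups with socle $\mathrm{PSL}(d,r)$, $d\geq3$, the unitary groups and the Ree groups (including $\mathrm{P\Gamma L}(2,8)$ of degree $28$) preserve a linear space with lines of size $r+1$ on at least $r^2+r+1$ points. So a two-point stabiliser has an orbit of length at most $r-1<(Q-1)/2$ on the remaining points.
\item In $\mathrm{Sp}(2d,2)$, $d\geq3$, of degree $2^{d-1}(2^d\pm1)$, a two-point stabiliser has an orbit of length $2^{2d-2}\neq(Q-1)/2$.
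\item The other exceptional actions of degree at least $26$ have degree $176$ or $276$, and neither $175$ nor $275$ is a prime power.
\end{itemize}
Hence $Y\cup\{\infty\}$ can be identified with $\F_Q\cup\{\infty\}$, respecting $0$ and $\infty$, in such a way that $H\leq\mathrm{P\Gamma L}(2,Q)$.

We claim that $U$ consists of the translations of $\F_Q$. The $p$-group $U_0=U\cap\mathrm{AGL}(1,Q)$ consists of translations. The quotient $U/U_0$ is both cyclic and elementary abelian, so it has order $1$ or $p$. In the second case, a map $x\mapsto cx^\sigma+d$ with $\sigma$ of order $p$ commutes with $Q/p$ translations. But $cx^\sigma=x$ has at most $Q^{1/p}$ solutions, and $Q^{1/p}<Q/p$ because $h\geq p\geq3$. This proves the claim, so the identification of $Y$ with $\F_Q$ is additive.

The map $G_1^{-1}h_m$ interchanges $0$ and $\infty$, so it has the form $y\mapsto c/y^\sigma$. Thus $h_m(-y)=-h_m(y)$. This means that $(y,m,z)\in\cC$ implies $(-y,m,-z)\in\cC$, and hence $(y,-m,z)\in\cC$. For $m=0$ there is nothing to prove.
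\end{proof}

\begin{theorem}\label{classical}
A pseudo-oval of odd order $Q\geq25$ with a sign function is a pseudo-conic.
\end{theorem}
\begin{proof}
The indices $0$ and $\infty$ in Lemma \ref{reflection} were arbitrary. So for each $i\neq\infty$, the linear map $\rho_i$ that is the identity on $X_i+Z$ and $-1$ on $T_i\cap T_\infty$ preserves $\cC$.

Fix $y\in Y\setminus\{0\}$. For each $m\in M$ there is a unique $F(m)\in Z$ with $(y,m,F(m))\in\cC$, namely $F(A_iy)=G_iy$. Let $m=A_iy$ and $d\in M$. The vector $(y,m+d,F(m+d))$ is the sum of $(0,d,C_id)$ and a vector of $X_i+Z$, so $\rho_i$ maps it to $(y,m-d,F(m+d)-2C_id)$. Therefore
$$\beta(m,d):=\tfrac12\big(F(m+d)-F(m-d)\big)=C_id.$$
Taking $i=0$ shows that $F(-d)=F(d)$. It follows that $\beta$ is symmetric. It is linear in $d$, so it is bilinear. As $F(0)=0$, we get $F(m)=2\beta(m/2,m/2)=\frac12\beta(m,m)$. Since $y$ was arbitrary, these two facts say that
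$$C_iA_k=C_kA_i\qquad\text{and}\qquad G_i=\tfrac12C_iA_i\qquad\text{for all }i,k\neq\infty.$$
Identify $Y$, $M$ and $Z$ by means of $A_1$ and $C_1$. Taking $k=1$ gives $C_i=A_i$, and then the $A_i$ commute. For each $y\neq0$, the vectors $A_iy$ exhaust $Y$. So the $A_i$ generate a commutative algebra acting irreducibly on $Y$. This algebra is a field of order $Q$, and the $Q$ maps $A_i$ are all its elements. Thus $\cO$ arises from the conic $\{(1,s,s^2/2)\mid s\in\F_Q\}\cup\{(0,0,1)\}$.
\end{proof}

\section{The proof of the main theorem}

\begin{lemma}\label{large}
Let $\cA$ be a set of $a\geq3$ elements and $\cB$ a set of $b\geq3$ tangent spaces of $\cO$. If $\Pi(\cA,\cB)$ is not transitive on the non-zero vectors of an element, then $K$ has an eigenvalue of absolute value at least $(a-1)(b-1)-Q$.
\end{lemma}
\begin{proof}
Let $X\in\cA$. Choose a real function $f$ on $X\setminus\{0\}$ that is constant on the orbits of $\Pi(\cA,\cB)$, with $\sum f=0$ and $\sum f^2=1$. Transport $f$ to the other members of $\cA$ by perspectivities; the result does not depend on the perspectivities chosen. Put $f=0$ on the rest of $\cC$. Then $\|f\|^2=a$, and $f$ has sum zero on every element. We evaluate
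$$\Sigma=\sum_{i\in I}\ \sum_{S}\Big(\sum_{v\in\cC\cap S}f(v)\Big)^2$$
in two ways, where $S$ runs over the cosets of $T_i$ other than $T_i$.

For $T\in\cB$, let $a_T$ be the number of members of $\cA$ not contained in $T$. Each coset $S\neq T$ contains one vector from each of them, and $f$ has the same value on these vectors. So $T$ contributes $a_T^2$ to $\Sigma$. Each tangent space contains one element and each element lies in one tangent space, so $\sum_Ta_T$ is at least $b(a-1)$ and at least $a(b-1)$. Hence
$$\Sigma\geq\frac1b\Big(\sum_{T\in\cB}a_T\Big)^2\geq a(a-1)(b-1).$$

Next, we expand the squares. A vector of $\cC$ lies in $Q$ of the cosets $S$. Two distinct vectors of one element lie in no common coset $S$, and two separated vectors $v,w$ lie in $1+\chi(v-w)$ common cosets. The sum of $f(v)f(w)$ over the separated pairs is zero. Putting $f^-(w)=f(-w)$, we obtain
$$\Sigma=Qa+\sum_{v,w\text{ separated}}\chi(v-w)f(v)f(w)=Qa+e\,\langle f,Kf^-\rangle.$$
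As $\|f\|\,\|f^-\|=a$, the operator norm of the symmetric matrix $K$ is at least $(a-1)(b-1)-Q$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Since $a,b\leq Q+1$, the hypothesis implies $a,b>\sqrt Q+6$. It is clear that (1) implies (2).

Assume (2). The perspectivities defining $\Pi(\cA,\cB)$ are then perspectivities of a pseudo-conic. By Lemma \ref{sign} they preserve its sign function, which is not constant on an element. This gives (3).

Assume (3). By Lemma \ref{large}, $K$ has an eigenvalue of absolute value greater than $Q^{3/2}+4Q$. By Theorem \ref{gap}, $\cO$ has a sign function, and by Theorem \ref{classical} it is a pseudo-conic.
\end{proof}

\begin{corollary}
Let $Q\geq25$ be odd. If a pseudo-oval and a pseudo-conic of order $Q$ have $a$ common elements and $b$ common tangent spaces, where $(a-1)(b-1)>Q^{3/2}+5Q$, then they are equal.
\end{corollary}
\begin{proof}
By the main theorem, both are pseudo-conics. So they are conics with respect to two fields $\F$ and $\F'$ of linear maps of $V$, each of order $Q$. Use three common elements to write $V$ as a direct sum, and identify the summands so that a fourth common element is the diagonal. Both fields then act diagonally. Every common element other than the three summands has the form $\{(x,\alpha x,\alpha'x)\}$ with $\alpha\in\F\cap\F'$, and different elements have different $\alpha$. Thus the subfield $\F\cap\F'$ has at least $a-3>\sqrt Q$ elements, so $\F=\F'$. Two irreducible conics of one plane with five common points coincide.
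\end{proof}

The gap also shows that Theorem \ref{quadrangle} extends to arbitrary triples either always, or hardly more often than by chance.

\begin{corollary}
Let $\cO$ be a pseudo-oval of odd order $Q\geq25$. The proportion of separated triples $(u,v,w)$ with $\chi(u+v)\chi(u+w)\chi(v+w)=e$ is $1$ if $\cO$ is a pseudo-conic, and at most $\frac12+\frac1{\sqrt Q}$ otherwise.
\end{corollary}
\begin{proof}
The condition says that $K(u,v)K(u,w)K(v,w)=1$, which always holds if there is a sign function. There are $(Q+1)Q(Q-1)^4$ separated triples, so the proportion equals
$$\frac12+\frac{\mathrm{tr}\,K^3}{2(Q+1)Q(Q-1)^4}.$$
If $\cO$ is not a pseudo-conic, then Theorems \ref{gap} and \ref{classical} give $\mathrm{tr}\,K^3\leq Q(\sqrt Q+4)\,\mathrm{tr}\,K^2$, where $\mathrm{tr}\,K^2=(Q+1)Q(Q-1)^2$. The second term is therefore at most $Q(\sqrt Q+4)/(2(Q-1)^2)$, which is less than $1/\sqrt Q$ for $Q\geq25$.
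\end{proof}

\begin{remark}
For a pseudo-conic, $K$ has the eigenvalue $Q(Q-1)$. To prove that every pseudo-oval of odd order $Q\geq25$ is a pseudo-conic, it would suffice to show that $K$ always has an eigenvalue of absolute value greater than $Q^{3/2}+4Q$. We have not been able to do this.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BBW} B. Bagchi, A.E. Brouwer, and H.A. Wilbrink. Notes on binary codes related to the $O(5,q)$ generalized quadrangle for odd $q$. {\em Geom. Dedicata} {\bf 39} (1991), 339--355.

\bibitem{BP} J. Bamberg and T. Penttila. Transitive eggs. {\em Innov. Incidence Geom.} {\bf 4} (2006), 1--12.

\bibitem{BTV} L. Brouns, K. Tent, and H. Van Maldeghem. Groups of projectivities of generalized quadrangles. {\em Geom. Dedicata} {\bf 73} (1998), 165--180.

\bibitem{Cameron} P.J. Cameron. Finite permutation groups and finite simple groups. {\em Bull. London Math. Soc.} {\bf 13} (1981), 1--22.

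\bibitem{CTW} L.R.A. Casse, J.A. Thas, and P.R. Wild. $(q^n+1)$-sets of $\PG(3n-1,q)$, generalized quadrangles and Laguerre planes. {\em Simon Stevin} {\bf 59} (1985), 21--42.

\bibitem{DGS} P. Delsarte, J.M. Goethals, and J.J. Seidel. Orthogonal matrices with zero diagonal II. {\em Canad. J. Math.} {\bf 23} (1971), 816--832.

\bibitem{DM} J.D. Dixon and B. Mortimer. {\em Permutation Groups}. Springer, New York, 1996.

\bibitem{Garland} H. Garland. $p$-adic curvature and the cohomology of discrete subgroups of $p$-adic groups. {\em Ann. of Math.} {\bf 97} (1973), 375--423.

\bibitem{HT} J.W.P. Hirschfeld and J.A. Thas. Arcs, caps and generalisations in a finite projective space. arXiv:2503.06243.

\bibitem{MPS} G. Monzillo, T. Penttila, and A. Siciliano. Classifying pseudo-ovals, translation generalized quadrangles, and elation Laguerre planes of small order. arXiv:2402.19211.

\bibitem{Oppenheim} I. Oppenheim. Local spectral expansion approach to high dimensional expanders Part I: Descent of spectral gaps. {\em Discrete Comput. Geom.} {\bf 59} (2018), 293--330.

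\bibitem{PT} S.E. Payne and J.A. Thas. {\em Finite Generalized Quadrangles}. Pitman, Boston, 1984.

\bibitem{PV} T. Penttila and G. Van de Voorde. Extending pseudo-arcs in odd characteristic. arXiv:1512.04826.

\bibitem{Segre} B. Segre. Ovals in a finite projective plane. {\em Canad. J. Math.} {\bf 7} (1955), 414--416.

\bibitem{Steinke} G.F. Steinke. On the structure of finite elation Laguerre planes. {\em J. Geom.} {\bf 41} (1991), 162--179.

\bibitem{Thas} J.A. Thas. The $m$-dimensional projective space $S_m(M_n(GF(q)))$ over the total matrix algebra $M_n(GF(q))$ of the $n\times n$-matrices with elements in the Galois field $GF(q)$. {\em Rend. Mat. (6)} {\bf 4} (1971), 459--532.

\end{thebibliography}
\end{document}
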